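# Eccentricity Shortest Path on graphs of small width: completeness, a larger tractable class, and the exponent for bandwidth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eccentricity Shortest Path (ESP) asks whether a graph has a shortest path within distance $R$ of every vertex. Babu, Jacob, Kumar and Sandeep proved that ESP is W[3]-hard parameterized by cutwidth, and solvable in time $2^{O(b^2\log(b+1))}n^{O(1)}$ on graphs of bandwidth $b$. We strengthen both theorems. ESP is XNLP-complete for cutwidth and pathwidth, and XALP-complete for treewidth, even on planar bipartite subcubic graphs. It is fixed-parameter tractable for a parameter more general than both bandwidth and treedepth, and in particular for pathwidth plus doubling dimension. The exponent $b^2\log b$ can be improved if and only if 3-SAT is solvable in time subexponential in pathwidth. We also give a single-exponential algorithm for deletion distance to cographs.

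## 1. Introduction

A *geodesic* is a path that is shortest between its ends. An instance of ESP is a connected unweighted graph $G$ on $n$ vertices and an integer $R\ge0$. The question is whether some geodesic $P$ satisfies $d(v,P)\le R$ for every vertex $v$. We assume $n\ge2$ and $R<n$. One-vertex solutions can be tested in polynomial time, so our algorithms consider only paths with distinct ends.

### Previous results

Dragan and Leitert [DL] introduced ESP and proved it NP-hard on planar bipartite subcubic graphs. Kučera and Suchý [KS] showed that it is fixed-parameter tractable (FPT) for treewidth plus $R$. Bhyravarapu and Mohanapriya [BM] proved W[1]-hardness for pathwidth. For the parameters studied here, the best previous results are those of Babu, Jacob, Kumar and Sandeep [BJKS]:

- ESP is W[3]-hard for cutwidth, hence for pathwidth and treewidth, on graphs of maximum degree five. It is in XP for these parameters.
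- ESP is solvable in time $2^{O(b^2\log(b+1))}n^{O(1)}$ for bandwidth $b$. It is also FPT for treedepth.
- ESP is FPT for vertex-deletion distance to cographs. The proof uses model checking and gives no explicit dependence on the parameter.

### New results

**Theorem 1.** *ESP is XNLP-complete parameterized by cutwidth or by pathwidth, and XALP-complete parameterized by treewidth. All three statements hold on planar bipartite graphs of maximum degree three. In particular, ESP on these graphs is W[$t$]-hard for every $t$ under each parameter.*

As usual for these classes, the ordering or decomposition is part of the input. To our knowledge, even W[1]-hardness for treewidth was not known on planar graphs.

Define the *geodesic packing number* $\gamma(G)$ as the largest $g$ such that, for some integer $r\ge g$, some ball of radius $3r$ contains $g$ vertex-disjoint geodesics with $r$ vertices each.

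**Theorem 2.** *On graphs of treewidth $w$, pathwidth $p$ and geodesic packing number $\gamma$, ESP is solvable in time*
$$2^{O(wp\log(p+\gamma))}\,n^{O(1)}.$$
*No decomposition is required as input. In particular, ESP is FPT for pathwidth plus doubling dimension, and for pathwidth plus highway dimension.*

Bandwidth $b$ gives $w\le p\le b$ and $\gamma\le9b$. Thus Theorem 2 contains the bandwidth theorem of [BJKS], with the same running time. It also covers bounded treedepth, and it applies to classes where both parameters are unbounded (Section 4.1).

The next two theorems show the limits of Theorem 2. A *width-$m$ formula* is a 3-CNF formula given with a path decomposition of its primal graph whose bags have size at most $m$, where $m\ge2$.

**Theorem 3.** *A width-$m$ formula $\varphi$ can be transformed in time $2^{O(m^{3/4})}|\varphi|^{O(1)}$ into an equivalent ESP instance with an ordering of bandwidth $O(\sqrt{m/\log m})$. Moreover, the following are equivalent.*

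1. *ESP is solvable in time $2^{o(b^2\log b)}n^{O(1)}$, given an ordering of bandwidth $b$.*
2. *Satisfiability of width-$m$ formulas is decidable in time $2^{o(m)}|\varphi|^{O(1)}$.*

By splitting long clauses, statement 2 would give a $2^{o(m)}|\varphi|^{O(1)}$ algorithm for $m$-variable CNF-SAT with unbounded clause length. The transformation also shows that a $2^{O(b^{2-\varepsilon})}n^{O(1)}$ algorithm for ESP would solve $m$-variable 3-SAT in time $2^{O(m^{1-\varepsilon'})}$, where $\varepsilon'=\min\{\varepsilon/2,1/4\}$.

Theorem 3 is unconditional. In particular, it does not use the Exponential Time Hypothesis, which has recently been reported false (see [MIT]). The use of bounded-pathwidth SAT as the reference problem follows Lampis [Lam].

**Theorem 4.** *For every $t$, ESP is W[$t$]-hard parameterized by treewidth plus $\gamma$, and by treewidth plus doubling dimension.*

Thus, unless FPT = W[1], one can neither drop $\gamma$ from Theorem 2 nor replace pathwidth by treewidth.

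**Theorem 5.** *ESP is solvable in time $2^{O(k)}n^{O(1)}$, where $k$ is the vertex-deletion distance to cographs.*

Notation introduced below is local to its section.

## 2. Two basic lemmas

The first lemma is a standard device [DL, BJKS].

**Lemma 6.** *Let $s\ne t$ be vertices of a connected graph $G_0$. Form $G$ by attaching a pendant path (a tail) of length $R+1$ at each of $s$ and $t$. Then $(G,R)$ is a yes-instance if and only if some $s$–$t$ geodesic of $G_0$ is within distance $R$ of every vertex of $G_0$.*

*Proof.* A solution contains a new vertex of each tail. It therefore consists of an $s$–$t$ geodesic of $G_0$ and parts of the tails, and those parts bring it no closer to any vertex of $G_0$. Conversely, extend the given geodesic along both tails. ∎

An instance of Binary CSP consists of a graph, an explicitly listed domain for each vertex, and a set of allowed value pairs for each edge.

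**Lemma 7.** *An ESP instance $(G,R)$ can be transformed in logarithmic space into an equivalent Binary CSP instance on the same graph $G$.*

*Proof.* The value of $v$ is a tuple
$$(s_v,a_v,\lambda_v,\pi_v,\chi_v)\in V(G)\times\{0,\dots,n\}\times\{0,\dots,R\}\times N(v)\times N(v),$$
with $\lambda_v=0$ if $s_v=v$. For every edge $uv$, in both orientations, require:

- $s_u=s_v$ and $|a_u-a_v|\le1$.
- If $\pi_v=u$ and $v\ne s_v$, then either $\lambda_u=\lambda_v-1$, or else $\lambda_u=\lambda_v=0$, $a_u=a_v-1$ and $\chi_u=v$.

Given a solution $P$ starting at $s$, take $s_v=s$, $a_v=d(s,v)$ and $\lambda_v=d(v,P)$. Off $P$, let $\pi$ point towards $P$. On $P$, let $\pi$ and $\chi$ point to the predecessor and successor. The remaining pointers are arbitrary.

Conversely, take a satisfying assignment. All $s_v$ equal one vertex $s$. On $Z=\{v:\lambda_v=0\}$ the pointers $\pi$ decrease $a$, so they form a tree rooted at $s$. The condition on $\chi$ gives each vertex at most one child, so this tree is a path. The value $a$ increases by one at each step of this path and changes by at most one along any edge of $G$. Hence the path is a geodesic. Every $v$ reaches it in $\lambda_v\le R$ steps. ∎

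## 3. Proof of Theorem 1

We use the following known results.

- Binary CSP is in XNLP parameterized by pathwidth, and XNLP-hardness implies W[$t$]-hardness for all $t$ [BGNS].
- Binary CSP is in XALP parameterized by treewidth [BGJPP].
- Binary CSP is XNLP-hard on grids with $k$ rows, parameterized by $k$ [BS, Theorem 1].
- Binary CSP is XALP-hard on connected planar subcubic graphs, parameterized by outerplanarity and hence by treewidth [BS, Corollary 1].

An ordering of cutwidth $c$ yields a path decomposition of width at most $c$ in logarithmic space. So Lemma 7 proves all three membership claims.

For hardness, start with a Binary CSP instance on a connected plane graph $F_0$ with maximum degree at most four and at least one edge. We build an equivalent planar bipartite subcubic ESP instance. The width of a given path or tree decomposition will grow by only a constant factor.

We use a variant of the ladder of [BJKS], which displays a number $y$ on one side of the solution path and $N-y$ on the other. Each side can test monotone conditions on the numbers it sees. We therefore first make the CSP monotone. The variable cycles and separating curve below are in the spirit of Lichtenstein [Lic].

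### 3.1 Monotone constraints

Let all values lie in $\{0,\dots,\nu-1\}$, where $\nu\ge2$. Absorb the domains into the edge relations $C_{uv}$, and put $N=\nu^2$.

Construct an oriented cubic plane multigraph $F$ as follows. Replace each vertex $v$ of $F_0$ by a directed cycle with two consecutive nodes $v_e^+,v_e^-$ for each incident edge $e$, following the rotation at $v$. Replace each edge $e=uv$ by two nodes $e^+,e^-$ and the arcs
$$u_e^+\to e^+,\quad v_e^+\to e^+,\quad e^+\to e^-,\quad e^-\to u_e^-,\quad e^-\to v_e^-.$$
Order the pairs of cycle nodes so that the three $+$ nodes lie on one side of $e$ and the three $-$ nodes on the other. Then $F$ is plane.

Each arc takes a value in $\{0,\dots,N\}$, subject to these conditions.

- At a cycle node, every outgoing value is at most every incoming value.
- At $e^+$, with incoming values $y_u,y_v$ and outgoing value $z$, some $(a,b)\in C_{uv}$ satisfies $z\le\nu a+b\le\nu y_u+y_v$.
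- At $e^-$, with incoming value $z$ and outgoing values $y'_u,y'_v$, we have $y'_u,y'_v<\nu$ and $\nu y'_u+y'_v\le z$.

A solution $x$ of the CSP satisfies this system: give value $x_v$ to all arcs incident with the cycle of $v$, and put $z=\nu x_u+x_v$.

Conversely, in any solution of the system, the arcs of the cycle of $v$ have a common value $x_v$, and $y_v\le x_v\le y'_v<\nu$. Hence
$$z\le\nu a+b\le\nu x_u+x_v\le\nu y'_u+y'_v\le z,$$
so $(x_u,x_v)=(a,b)\in C_{uv}$.

Every node condition is preserved when outgoing values decrease or incoming values increase. Now give each arc two *half-edge values*: $y$ at its tail and $y'$ at its head. The tail reads the arc value as $y$, and the head reads it as $N-y'$. This gives an equivalent system:

**(M1)** At each node, the three half-edge values belong to a specified down-closed subset of $\{0,\dots,N\}^3$.

**(M2)** At each edge, $(N-y)+(N-y')\le N$.

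Indeed, equality in (M2) gives the previous system, and in any solution we can decrease values until equality holds. Note that (M2) is a down-closed condition on $(N-y,N-y')$.

### 3.2 A curve through all half-edges

Draw a small disc around each node of $F$. For each edge of a spanning tree of $F$, join the two discs by a thin band that runs alongside the edge and avoids the drawing of $F$. The union is a topological disc. Its boundary $J$ crosses each edge of $F$ exactly twice, once near each end. Nodes lie inside $J$, and edge midpoints lie outside.

Let $F'$ be the plane graph formed by $F\cup J$. Its vertices are the nodes, the edge midpoints, the crossings and the corners of the bands. Crossings correspond to half-edges.

Orient the cycle $J$ and delete one of its edges, leaving a directed path from $s$ to $t$. Give the edges of this path length 1. We next replace crossings by ladders, and nodes and midpoints by checkers. For now, edges carry positive integer lengths. Put
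$$M=N+3,\qquad K=(N+1)^3M.$$

### 3.3 Ladders

Number the half-edges at each node $1,2,3$. Put $\kappa=K$ for half-edges numbered 3, and $\kappa=1$ for the others. The ladder of a half-edge consists of:

- a rail $A_0\cdots A_N$ with edges of length 1;
- a rail $B_0\cdots B_N$ with edges of length $\kappa$;
- a rung $A_yB_y$ of length $2KN+(\kappa-1)y$ for each $0\le y\le N$.

The path along $J$ enters at $A_0$ and leaves at $B_N$. If $s$ or $t$ was a crossing, it now denotes the corresponding $A_0$ or $B_N$. Call $B_0$ the *inner port* and $A_N$ the *outer port*. The ladders and the remaining edges of $J$ form the *core*.

An $A_0$–$B_N$ path in a ladder uses an odd number of rungs. With exactly one rung, its length is $2KN+\kappa N\le3KN$, whichever rung it uses. With three or more, its length is at least $6KN$. So the shortest $s$–$t$ paths $P$ of the core correspond exactly to choices of one value $y$ per half-edge.

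Every rung is longer than either rail. The distances from $P$ to the ports, measured in the core, are therefore
$$d(B_0,P)=\kappa y,\qquad d(A_N,P)=N-y.\tag{1}$$
Let $\Lambda$ be ten times the total length of the core. In particular, $\Lambda\ge20KN$.

### 3.4 Checkers

The inputs of a node checker are the three inner ports at that node, and its relation is (M1). The inputs of a midpoint checker are the two outer ports on that edge, and its relation is (M2). By (1), the inputs lie at core distances $\delta_1,\delta_2$ and, if present, $K\delta_3$ from $P$, where $\delta$ is the tuple to be checked.

List the tuples outside the relation as $a_1,\dots,a_m$, in nonincreasing order of the third coordinate. For a midpoint checker, take every third coordinate to be 0. We have $1\le m\le(N+1)^3$. The checker consists of:

- A *middle path* $z_1^1z_1z_1^2\,z_2^1z_2z_2^2\cdots z_m^1z_mz_m^2$. The two edges at $z_i$ have length 1. The edge $z_i^2z_{i+1}^1$ has length $K(a_{i,3}-a_{i+1,3})+M-2$.
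- For $j=1,2$, a path $w_1^j\cdots w_m^j$ with unit edges, and *links* $w_i^jz_i^j$ of length $\Lambda-a_{i,j}-i+1$.
- For $j=1,2$, a *wire* of length $\Lambda$ from input $j$ to $w_1^j$.
- If there is a third input, a wire from it to $z_1^1$ of length $2\Lambda-Ka_{1,3}+M-1$.

Every wire and link has length at least $0.9\Lambda$, and every third wire has length at least $1.8\Lambda$. In particular, shortest $s$–$t$ paths stay in the core.

**Lemma 8.** *For a shortest $s$–$t$ path $P$, we have $d(z_i,P)\le2\Lambda$ if and only if $\delta_j<a_{i,j}$ for some input $j$.*

*Proof.* Consider a path of length at most $2\Lambda$ from $P$ to $z_i$. Among all wires and links, it uses either just the third wire of this checker, or just one wire $j\in\{1,2\}$ and one link $w_{i'}^jz_{i'}^j$ of this checker.

The shortest route of the first type has length
$$2\Lambda+K(\delta_3-a_{i,3})+iM.$$
Since $0<iM\le K$, this is at most $2\Lambda$ exactly when $\delta_3<a_{i,3}$.

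The shortest route of the second type reaches $z_{i'}^j$ after length $2\Lambda+\delta_j-a_{i',j}\ge2\Lambda-N$. If $i'\ne i$, it must then use an edge of length at least $M-2=N+1$, so it is too long. If $i'=i$, its total length is $2\Lambda+1+\delta_j-a_{i,j}$. This is at most $2\Lambda$ exactly when $\delta_j<a_{i,j}$. ∎

Thus all vertices $z_i$ of a checker are within distance $2\Lambda$ of $P$ if and only if no forbidden tuple is coordinatewise at most $\delta$. Since the relation is down-closed, this holds if and only if $\delta$ is allowed.

Let $\Sigma$ be the total length of all edges constructed so far. Attach a pendant edge of length $\Sigma$ at every $z_i$. Replace each edge of length $\lambda$ by a path of $2\lambda$ unit edges, put $R=2(\Sigma+2\Lambda)$, and attach the tails of Lemma 6.

Every vertex outside the pendant paths and tails is within distance $2\Sigma\le R$ of $P$. The pendant path at $z_i$ is within distance $R$ exactly when $d(z_i,P)\le2\Lambda$ before doubling. Hence the resulting instance $(G,R)$ is equivalent to (M1) and (M2), and so to the original CSP.

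### 3.5 Structure of the output

The graph is subcubic by inspection, and bipartite because all lengths were doubled.

A ladder has $A_0,A_N,B_N,B_0$ on its outer face in this cyclic order. Up to reflection, this matches the order at a crossing: incoming edge of $J$, outside edge, outgoing edge of $J$, inside edge. A checker is drawn with its middle path between its other two paths, so $w_1^1,z_1^1,w_1^2$ lie on its outer face. Reflection gives either cyclic order of these three vertices. Thus $G$ is planar.

Assign each vertex of $F'$ to the vertex of $F_0$ it came from, or to a fixed end of the edge it came from. Each vertex of $F_0$ receives $O(1)$ vertices, and adjacent vertices go to equal or adjacent vertices. So a decomposition of $F_0$ of width $k$ gives one of $F'$ of width $O(k)$.

Each ladder or checker has at most four attachment vertices. It also has a path decomposition of constant width, whose bags consist of two consecutive columns. In the decomposition of $F'$, replace each vertex by its attachment vertices. For each gadget, repeat a bag containing its attachment vertices, and add the gadget's bags to the copies. Treat subdivided edges and pendant paths in the same way. The width stays $O(k)$, and a path decomposition stays a path decomposition.

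Given a path decomposition of $G$ of width $p$, order the vertices by their first bag. At any cut, the left ends of all crossing edges lie in one bag. So the cutwidth is at most $3(p+1)$.

Finally, plane embeddings and spanning trees are computable in logarithmic space [AM, Rei]. The other steps are local replacements, a traversal of $J$, and arithmetic on polynomially bounded integers. So the reduction uses logarithmic space. This proves Theorem 1. ∎

## 4. Proof of Theorem 2

### 4.1 Bounds on $\gamma$

The *doubling dimension* is the least $d$ such that every ball of radius $2\varrho$ is covered by $2^d$ balls of radius $\varrho$. The *highway dimension* [AFGW] is the least $h$ such that, in every ball of radius $4\varrho$, some $h$ vertices meet all geodesics of length greater than $\varrho$ contained in the ball. In both definitions, $\varrho$ ranges over the positive reals.

**Lemma 9.**

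1. *If every ball of radius $r\ge1$ has at most $cr$ vertices, then $\gamma\le3c$. In particular, bandwidth $b$ gives $\gamma\le9b$.*
2. *$\gamma\le\operatorname{diam}(G)+1$. In particular, bounded treedepth implies bounded $p+\gamma$.*
3. *Highway dimension $h$ gives $\gamma\le\max\{h,4\}$.*
4. *Treewidth $w$ and doubling dimension $d$ give $\gamma\le\max\{2\theta,(24\theta)^d\}$, where $\theta=4w+2$.*

*Proof.* Take $\gamma$ disjoint geodesics with $r\ge\gamma$ vertices each, in a ball of radius $3r$.

Part 1 follows by counting vertices. For bandwidth $b$, a ball of radius $r$ has at most $2br+1\le3br$ vertices. Part 2 follows from $r\le\operatorname{diam}(G)+1$, since treedepth bounds both diameter and pathwidth. For part 3, if $r\ge5$, then the geodesics have length $r-1>3r/4$, so take $\varrho=3r/4$.

For part 4, assume $r\ge2\theta$. By repeated halving, cover the ball by $C\le(24\theta)^d$ balls of radius at most $r/(4\theta)$. Assign each vertex of $G$ to its nearest center, breaking ties by a fixed order. This partitions $G$ into at most $C$ connected cells. A cell contains at most $r/(2\theta)+1\le r/\theta$ vertices of each of our geodesics. So each geodesic meets at least $\theta$ cells.

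Consider the bipartite intersection graph of the geodesics and the cells. In a tree decomposition of $G$, replace each vertex by its cell and its geodesic, if it has one. Since cells and geodesics are connected, this gives a tree decomposition of the intersection graph of width at most $2w+1=\theta/2$. That graph therefore has at most $\theta/2$ edges per vertex. Hence $\theta\gamma\le(\theta/2)(\gamma+C)$, and so $\gamma\le C$. ∎

To see that the generalization is strict, take the comb whose $i$-th tooth, for $1\le i\le m$, has length equal to the largest power of two dividing $i$. Its pathwidth is at most two. Among $O(\varrho)$ consecutive teeth only $O(1)$ are longer than $\varrho/2$, so its doubling dimension is bounded. It has $\Theta(m\log m)$ vertices and diameter $\Theta(m)$, so its bandwidth and treedepth are unbounded.

### 4.2 Separated sets

We follow the distance-spectrum method of [BJKS]. Their key packing lemma, adapted from [EGL], is an induction on a bandwidth ordering. The next lemma replaces it. Put
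$$g=\gamma+1,\qquad L=1+\lfloor\log_2n\rfloor,\qquad M=(gL)^{2p}.$$

Let $T$ be a rooted subtree of $G$ in which every path from the root is a geodesic of $G$. Call $X\subseteq V(T)$ *separated* if all distinct $x,y\in X$ satisfy
$$d_T(x,y)\ge\max\{12g,\ 2|\operatorname{depth}(x)-\operatorname{depth}(y)|\}.$$

**Lemma 10.** *Every separated set has size at most $M$.*

*Proof.* Assume $X\neq\varnothing$. No member of $X$ is a proper ancestor of another. Prune $T$ so that $X$ is its set of childless vertices, which we call leaves.

Define the Strahler number $\sigma(u)$ to be 0 at a leaf. At any other vertex it is the maximum over the children, increased by one if that maximum is attained at least twice. By induction, the subtree at $u$ has a complete binary tree of height $\sigma(u)$ as a minor. That tree has pathwidth $\lceil\sigma(u)/2\rceil$ [Sch], so $\sigma(u)\le2p$.

We show by induction on $\sigma=\sigma(u_0)$ that the subtree at $u_0$ has at most $(gL)^\sigma$ leaves. For $\sigma=0$ it is a path. Otherwise, descend from $u_0$ to a leaf $x$, always choosing a child of largest Strahler number. Call this path the spine. Every subtree hanging from the spine has Strahler number at most $\sigma-1$.

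Consider a subtree hanging at a spine vertex $u$, and choose a leaf $y$ in it. Put $\alpha=d_T(u,x)$ and $\beta=d_T(u,y)$. Separation gives $\alpha+\beta\ge2|\alpha-\beta|$, so $\alpha/3\le\beta\le3\alpha$. It also gives $\alpha+\beta\ge12g$, so $\alpha\ge3g$.

Group the hanging subtrees by the value $r=2^jg$, with $0\le j<L$, for which $3r\le\alpha<6r$. In the group of $r$ we have $\beta\ge r$. So each subtree in the group contains an $r$-vertex geodesic within distance $r$ of its attachment vertex. The attachment vertices lie on a subpath of the spine with at most $3r$ vertices. These disjoint geodesics therefore lie in the ball of radius $3r$ about the middle of that subpath.

Since $r\ge g>\gamma$, the group has at most $g-1$ subtrees. The number of leaves is thus at most
$$1+(g-1)L(gL)^{\sigma-1}\le(gL)^\sigma.\qquad∎$$

### 4.3 Spectra and the algorithm

Fix $s\ne t$. The *spectrum* of a vertex $v$ is
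$$\mathcal D(v)=\{d(v,P):P\text{ is an }s\text{–}t\text{ geodesic}\}.$$
The next proof is the three-tree argument of [BJKS], with an added thinning step.

**Lemma 11.** *The set $\mathcal D(v)$ is computable in polynomial time and has size at most $12gM^3$.*

*Proof.* Put $a(x)=d(s,x)$ and $\omega(x)=d(v,x)$. Orient the union of all $s$–$t$ geodesics by increasing $a$. Let $A(x)$ be the maximum, over directed $s$–$x$ paths, of the minimum of $\omega$ on the path. Then $A(s)=\omega(s)$, and otherwise
$$A(x)=\min\{\omega(x),\max_{y\to x}A(y)\}.$$
Define $B(x)$ symmetrically using directed $x$–$t$ paths. Splitting a geodesic at a vertex nearest to $v$, and conversely concatenating two paths, shows that
$$\mathcal D(v)=\{\omega(x):A(x)=B(x)=\omega(x)\}.$$
This proves computability.

Choose a maximizing predecessor at each vertex other than $s$. This gives a tree $T_s$ whose $s$–$x$ path attains $A(x)$. Define $T_t$ symmetrically, and let $T_v$ be a breadth-first search tree rooted at $v$.

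Keep every $(12g)$-th value of the spectrum, starting from the smallest, to obtain $r_1<\dots<r_q$. It suffices to prove $q\le M^3$. Choose $x_i$ with $A(x_i)=B(x_i)=\omega(x_i)=r_i$. These vertices are pairwise at distance at least $12g$.

For $i<j$, write $\Delta r=r_j-r_i$ and $\Delta a=a(x_j)-a(x_i)$. The lowest common ancestor $z$ of $x_i$ and $x_j$ in $T_s$ has $\omega(z)\ge r_j$, so $d_{T_s}(z,x_i)\ge\Delta r$. This and the symmetric argument give
$$d_{T_s}(x_i,x_j)\ge2\Delta r+\Delta a,\qquad d_{T_t}(x_i,x_j)\ge2\Delta r-\Delta a.$$

Define two partial orders on the indices. For $i<j$, put $i\prec_+j$ if $0\le\Delta a\le2\Delta r$, and $i\prec_-j$ if $0\le-\Delta a\le2\Delta r$. By the displayed inequalities, their chains give separated sets in $T_s$ and $T_t$ respectively. So chains have size at most $M$.

Label each index by the sizes of the longest chains ending there in the two orders. There are at most $M^2$ labels. Indices with the same label are incomparable in both orders, so
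$$d_{T_v}(x_i,x_j)\ge|\Delta a|>2\Delta r.$$
The depth of $x_i$ in $T_v$ is $r_i$, so each label class is separated in $T_v$. Hence $q\le M^3$. ∎

*Proof of Theorem 2.* For each pair $s\ne t$, seek labels $\lambda(v)\in\mathcal D(v)\cap[0,R]$. Note that $s$ and $t$ must get label 0. Say that a neighbor $u$ *supports* $v$ if either $\lambda(u)=\lambda(v)-1$, or $\lambda(u)=\lambda(v)=0$ and $d(s,u)=d(s,v)-1$. Require that every $v\ne s$ has a support, and that at most $d(s,t)+1$ labels are zero.

The distances to an $s$–$t$ solution satisfy these requirements. Conversely, following supports from $t$ gives a geodesic to $s$, which must contain all the zeros. Every vertex $v$ reaches it in $\lambda(v)\le R$ steps.

Compute a tree decomposition of width at most $2w+1$ in time $2^{O(w)}n$ [Kor], and make it nice. A state of the dynamic program gives each bag vertex a label and a bit recording whether a support has been seen. It stores the minimum number of forgotten zeros. A vertex other than $s$ may be forgotten only when supported. At a join, labels agree, bits are combined by OR, and counts are added.

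By Lemma 11, the total time is $(gL)^Kn^{O(1)}$ for an integer $K=O(wp)$. Finally,
$$L^K\le K!\,e^L\le eK^Kn^2.$$
Since $w\le p$, the time is $2^{O(wp\log(p+\gamma))}n^{O(1)}$. The remaining claims follow from Lemma 9. ∎

## 5. Proofs of Theorems 3 and 4

A *chained CSP* has variables $x_1,\dots,x_{Tk}$ with domain $\{0,\dots,N-1\}$. They are split into $T\ge2$ consecutive blocks of size $k$, where $k\ge2$ is a power of two. The $j$-th *window* is the union of blocks $j$ and $j+1$. Each constraint involves at most three variables, all in one window.

**Proposition 12.** *Let $N=q^h$, with integers $q\ge8$ and $h\ge1$. A chained CSP can be transformed into an equivalent ESP instance with an ordering of bandwidth $O(k+h)$. The time is polynomial in the input size and in $2^{q(h+\log k)}$. If $q=8$, the graph also has treewidth $O(k)$, and every ball of radius $r\ge1$ has $O(kr)$ vertices.*

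The bandwidth bound does not depend on $q$. So bandwidth $O(k)$ accommodates $k$ variables of $k\log q$ bits each.

### 5.1 Gadgets

A *layout* maps vertices to integer positions so that adjacent vertices differ by at most one. Its *congestion* is the largest number of vertices at one position. Sorting by position turns a layout of congestion $c$ into an ordering of bandwidth less than $2c$.

Put
$$\ell_0=3N,\qquad \ell_d=2^{q+2}\ell_{d-1},\qquad H_d=\ell_0+\dots+\ell_d\le2\ell_d.$$
Each gadget has a set $\Gamma$ of at least two *channels*, and one *terminal* per channel.

A **level-0 gadget**, or *star*, has a center $z$. For each $c\in\Gamma$, a path called a *leg* joins $z$ to terminal $c$. Its length is $\ell_0+e_c$, for an *offset* $e_c$ with $|e_c|<N$. So every leg is longer than $2N$. The center may also have one pendant neighbor, called a *flag*.

A **level-$d$ gadget** combines between 1 and $q$ gadgets $X_1,X_2,\dots$ of level $d-1$. Its channel set $\Gamma$ is the union of theirs. Put $r_j=2^j\ell_{d-1}$. For each $c\in\Gamma$:

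- Create a *spine* $v_0^c\cdots v_{\ell_d}^c$. Its last vertex is the new terminal $c$.
- For each $X_j$ with channel $c$, join $v_{r_j}^c$ to terminal $c$ of $X_j$ by a *branch* of length $r_j$.

The geometric spacing is inspired by the trees of Eppstein, Goodrich and Liu [EGL].

The spines, branches and legs of channel $c$ form a tree rooted at terminal $c$. Different channel trees share only star centers. Each level $i$ adds $(\ell_i-r_j)+r_j=\ell_i$ to the depth of the terminals below it. Therefore, in the channel tree of a level-$d$ gadget:

- A star center whose leg has offset $e$ has depth $H_d+e$.
- Every spine or branch vertex has depth at most $H_d-\ell_0$.

**Lemma 13.** *A level-$d$ gadget has at most $2|\Gamma|\ell_d$ vertices. It has a layout in $[0,\ell_d]$ with all terminals at position 0. The congestion is at most $2|\Gamma|$ for a star. Otherwise it is at most $2|\Gamma|$ plus the largest congestion of a child.*

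*Proof.* For a star, put the center, flag and terminals at position 0, and fold each leg in half. The size bound is immediate.

For $d\ge1$, place $v_i^c$ at position $i$. Lay the branches to $X_j$ from $r_j$ to $2r_j$, and translate the layout of $X_j$ to $[2r_j,2r_j+\ell_{d-1}]$. The children occupy disjoint intervals. The interiors of branches to different children also occupy disjoint intervals. All positions lie in $[0,\ell_d]$, because $\ell_d=4r_q$. Now reflect this interval, so that the new terminals lie at 0.

The spines and branches contribute at most $\frac32|\Gamma|\ell_d$ vertices. The children contribute at most $2q|\Gamma|\ell_{d-1}\le\frac12|\Gamma|\ell_d$. ∎

### 5.2 The instance

Put
$$D=3h+\log_2(2k),\quad \ell=\ell_D,\quad H=H_D,\quad \Lambda=12k\ell,\quad R=2H+\Lambda.$$

**Selectors.** For each variable and each value $a$, create a star with channels $\mathrm{in},\mathrm{out},+,-$ and respective offsets $0,0,a,-a$. Combine the $N$ stars of a variable into one level-$D$ gadget, using single-child steps where necessary. By Lemma 13, its congestion is $O(D)$.

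Join terminal $\mathrm{out}$ of selector $i$ to terminal $\mathrm{in}$ of selector $i+1$ by a *connector* path of length $4\ell$. Selectors and connectors form the *core*. Let $s$ be the first $\mathrm{in}$ terminal and $t$ the last $\mathrm{out}$ terminal.

**Checkers.** Build one checker per window. For each ordered triple of indices in the window, with repetitions allowed, let $I$ be its set of entries. For each assignment $\alpha:I\to\{0,\dots,N-1\}$, create a star with channels $(i,\sigma)\in I\times\{+1,-1\}$ and offsets $-\sigma\alpha(i)$. Give it a flag exactly when $\alpha$ violates a constraint whose variable set is $I$. Combine the at most $q^{3h}$ stars of the triple into one gadget of level $3h$. It has at most six channels and congestion $O(h)$.

Now proceed for $j=1,\dots,\log_2(2k)$. Partition the window into consecutive intervals of length $2^j$. For each ordered triple of these intervals, combine the eight gadgets belonging to triples of their halves. The new gadget has at most $6\cdot2^j$ channels.

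The result is a single level-$D$ gadget with $4k$ channels and congestion
$$O(h)+\sum_{j=1}^{\log_2(2k)}12\cdot2^j=O(h+k).$$

**Wires.** Join each checker terminal $(i,\sigma)$ to terminal $\sigma$ of selector $i$ by a path of length $\Lambda$. Finally, attach the tails of Lemma 6.

The graph has $O(Tk^2\ell)$ vertices, and $\ell=2^{O(q(h+\log k))}$. This gives the claimed construction time.

### 5.3 Correctness

An in–out path in a selector begins with a root-to-center path in the in-tree, and ends with a center-to-root path in the out-tree. Each has length $H$. So the shortest in–out paths are exactly the $N$ paths through a single center.

An excursion from the core uses two wires of one checker, so its length is at least $24k\ell$. Its ends belong to selectors in one window. Their distance in the core is therefore at most
$$2(H+N)+2k(2H+4\ell)\le22k\ell.$$
Hence $s$–$t$ geodesics stay in the core. They are exactly the paths $P_x$ indexed by assignments $x$, where $P_x$ passes through center $x_i$ of selector $i$.

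**Lemma 14.** *Let $z$ be the center of a checker star for $(I,\alpha)$, and put $\varepsilon=\max_{i\in I}|x_i-\alpha(i)|$. Then $d(z,P_x)=R-\varepsilon$.*

*Proof.* The *direct route* for channel $(i,\sigma)$ climbs that channel tree, follows its wire, and descends to center $x_i$ of selector $i$. Its length is
$$(H-\sigma\alpha(i))+\Lambda+(H+\sigma x_i)=R+\sigma(x_i-\alpha(i)).$$
The shortest direct route has length $R-\varepsilon$.

Let $Q$ be a shortest path from $z$ to $P_x$. Its length is at most $R<2\Lambda$, so it uses exactly one wire. Let $z'$ be its last center before the wire, and $z''$ its first center after the wire. The latter exists because $P_x$ meets the $\pm$ trees only at centers. The segment from $z'$ to $z''$ is longer than $2(H-N)+\Lambda=R-2N$.

If $z'\ne z$ or $z''\notin P_x$, then $Q$ also contains a whole leg outside this segment. That leg is longer than $2N$, so $Q$ would be longer than $R$. Hence $Q$ is a direct route. ∎

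By Lemma 14, the flag at $z$, if present, is within distance $R$ of $P_x$ exactly when $x|_I\ne\alpha$. So all flags are within distance $R$ exactly when $x$ satisfies the CSP.

Every other vertex outside the tails is always within distance $R$ of $P_x$:

- Core vertices are within distance $2(H+N)\le R$, via the root of their channel tree. Connectors lie on $P_x$.
- Vertices of wires, checker spines and checker branches are within distance $(H+N)+\Lambda+(H-\ell_0)<R$.
- Consider a vertex on a checker leg, $\tau$ steps from its center $z$. It has a route of length at most $R+\varepsilon-\tau$ along its own channel, and one of length $R-\varepsilon+\tau$ through $z$. One of these is at most $R$.

By Lemma 6, the two instances are equivalent.

### 5.4 Bandwidth, treewidth and growth

**Bandwidth.** Translate the layout of selector $i$ to start at $4i\ell$, and that of checker $j$ to start at $4jk\ell+2\ell$. These layouts occupy disjoint intervals. Lay the connectors and tails monotonically.

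The end positions of a wire differ by an even number at most $4k\ell$. So the wire can be laid with one turn, using each position at most twice and staying within $\Lambda$ of its checker's terminals. Each position is then used by wires of at most seven checkers. The total congestion is $O(h+k)$, and so is the bandwidth.

For the remaining two claims, let $q=8$.

**Treewidth.** For each subgadget of positive level, form a bag containing its terminals, the spine vertices where its branches start, and its children's terminals. For a star, take its center and terminals. Arrange these bags along the recursion trees.

Add a path of bags, one per window, containing the terminals of that window's checker and selectors. Attach each recursion tree to a window bag containing its terminals. All bags have size $O(k)$. They decompose a graph from which $G$ is obtained by subdividing edges and attaching pendant paths. So $G$ has treewidth $O(k)$.

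**Growth.** By Lemma 13, any $\ell$ consecutive positions of the layout hold $O(k\ell)$ vertices. So a ball of radius $r\ge\ell$ has $O(kr)$ vertices.

Suppose $N\le r<\ell$, and take the least $d$ with $r<\ell_d$. Then $\ell_d\le2^{10}r$. Call each level-$d$ subgadget a *hub*, and likewise each vertex of degree at least three outside these subgadgets. By the branch lengths and spine spacings, distinct hubs are at distance at least $2\ell_d$. So a ball of radius $r$ meets at most one hub.

That hub has at most $8k\ell_d$ vertices and at most $4k$ outgoing edges. Deleting it from a breadth-first search tree of the ball leaves at most $4k$ paths, each with at most $2r+1$ vertices. If the ball meets no hub, the tree is itself such a path. So the ball has $O(kr)$ vertices.

For $r<N$, use the vertices of degree at least three as hubs. They have degree at most seven and are more than $2N$ apart, so the same argument applies. This proves Proposition 12. ∎

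### 5.5 Proof of Theorem 3

**The transformation.** Let $Y_1,\dots,Y_T$ be the bags of a width-$m$ formula. Repeat a bag if necessary so that $T\ge2$. Let $k\ge64$ be the least power of four with $\frac12k^2\log_2k\ge m$. Then $k=O(\sqrt{m/\log m})$. Put $q=\sqrt k$, $h=k$ and $N=q^h$, so that $k\log_2N\ge m$.

Color the Boolean variables greedily, in order of first appearance, with $m$ colors so that colors are distinct within each bag. Split the colors into $k$ groups of size at most $\log_2N$. The binary digits of the $i$-th variable of block $j$ encode the truth values of the variables of $Y_j$ whose colors lie in group $i$.

Agreement between consecutive bags is expressed by binary constraints within a window. Each clause lies in a bag, and so gives a constraint on at most three variables of one block. This chained CSP is equivalent to the formula. Proposition 12 gives bandwidth $O(k)$ in time
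$$2^{O(k^{3/2})}|\varphi|^{O(1)}\le2^{O(m^{3/4})}|\varphi|^{O(1)}.$$

**Statement 1 implies statement 2.** The output has $b^2\log b=O(m)$ and $n\le2^{O(m^{3/4})}|\varphi|^{O(1)}$. So an algorithm as in statement 1 decides the formula in time $2^{o(m)}|\varphi|^{O(1)}$.

**Statement 2 implies statement 1.** For each pair $s\ne t$, take the CSP of Lemma 7 and restrict it to $s_v=s$, $a_v=d(s,v)$ and $\lambda_v\in\mathcal D(v)$. The restricted CSP remains sound, and any $s$–$t$ solution satisfies it.

Degrees are at most $2b$. By Lemmas 9 and 11, each value can be encoded with $\beta=O(b\log(2bL))$ bits, where $L=1+\lfloor\log_2n\rfloor$. Since the domains have polynomial size, we may also take $2^\beta\le n^{O(1)}$.

Write one clause for every unused code and every forbidden pair, and split long clauses using the usual chains of auxiliary variables. The resulting 3-CNF formula has polynomial size. Form bags from the bits of $b+1$ consecutive vertices in the ordering. Repeat bags to process each chain, two auxiliary variables at a time. The width is $O(b^2\log(2bL))$.

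If $L\le b^4$, this width is $O(b^2\log(2b))$, and statement 2 gives the required time. Otherwise it is $O(\sqrt L\log L)=O(\log n)$, and the standard dynamic program takes polynomial time. ∎

### 5.6 Proof of Theorem 4

Binary CSP on a grid with $k$ rows is a chained CSP whose blocks are the columns. It is W[$t$]-hard for every $t$ [BS, BGNS]. Pad $k$ to a power of two. Pad the domain size to a power of eight, forbidding the new values. Proposition 12 with $q=8$ is then a polynomial-time reduction.

The output has treewidth $O(k)$, and $\gamma=O(k)$ by Lemma 9. It remains to bound the doubling dimension.

In a ball of radius $2\varrho$, take a maximal set of vertices at pairwise distance greater than $\varrho$. The balls of radius $\varrho$ about these vertices cover the original ball. Suppose the set has at least two vertices. Then their balls of radius $\varrho/2$ are disjoint, and each has more than $\varrho/2$ vertices. They all lie in a ball of radius $5\varrho/2$, which has $O(k\varrho)$ vertices. So the set has size $O(k)$, and the doubling dimension is $O(\log k)$. ∎

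## 6. Proof of Theorem 5

We adapt the distance-profile approach that [BJKS] use for interval graphs. A maximal packing of induced four-vertex paths gives a set of at most $4k$ vertices whose deletion leaves a cograph. For each pair $s\ne t$, add $s$ and $t$ to this set. Call the result $S$, and put $H=G-S$.

Connected cographs have diameter at most two. So consecutive vertices of $S$ along any geodesic are at distance at most four. The auxiliary graph on $S$ that joins vertices at distance at most four is therefore connected.

For an $s$–$t$ solution $P$, the function $\rho(x)=d(x,P)$ on $S$ has $\rho(s)=0$ and changes by at most four along an auxiliary edge. Using a spanning tree, we can enumerate at most $9^{|S|}$ candidates for $\rho$. Keep those with $0\le\rho\le R$ and $\rho(t)=0$, and put $Z=\rho^{-1}(0)$.

For each candidate, seek $X\subseteq V(H)$ such that:

1. $|Z\cup X|=d(s,t)+1$. In $G[Z\cup X]$, the vertices $s,t$ have degree one and all others have degree two.
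2. $d(x,Z\cup X)\le\rho(x)$ for every $x\in S$.
3. $d_H(v,X)\le R$ for every $v\in V(H)$ with $\min_{x\in S}(d(v,x)+\rho(x))>R$.

Under condition 1, the component of $s$ is an $s$–$t$ path. It has at least $d(s,t)+1$ vertices, so it is a geodesic with vertex set $Z\cup X$. Conditions 2 and 3 put every vertex within distance $R$ of it.

Conversely, an $s$–$t$ solution satisfies all three conditions for its true function $\rho$. For condition 3, note that a shortest route from such a vertex $v$ to the solution must avoid $S$.

If $H$ is empty, check the conditions directly. Otherwise, run a dynamic program over a binary cotree of $H$. At a node with leaf set $U$, a state records:

- the size $|X\cap U|$;
- a guess $j$ for the number of vertices of $X\setminus U$ adjacent to all of $U$;
- the counts $|N(x)\cap X\cap U|\le2$ for $x\in Z$;
- the set $\{x\in S:d(x,X\cap U)\le\rho(x)\}$.

Sizes and counts of the two children are added, and their sets are united. At a disjoint-union node, both children inherit $j$. At a complete-join node, each child's guess is $j$ plus the size recorded by its sibling. The root has $j=0$. By induction from the root, all guesses in a complete computation are correct.

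At a leaf $v$ we therefore know $j=|N_H(v)\cap X|$. This suffices to check the degree of $v$ when $v\in X$, and condition 3 when $R\le1$. For $R\ge2$, condition 3 says that $X$ meets certain components of $H$. Each component is the leaf set of a cotree node, where this can be checked. The remaining conditions are checked at the root.

There are $2^{O(|S|)}n^{O(1)}$ states and transitions, and $|S|\le4k+2$. ∎

## References

- [AFGW] I. Abraham, A. Fiat, A. V. Goldberg, R. F. Werneck. Highway dimension, shortest paths, and provably efficient algorithms. SODA 2010.
- [AM] E. Allender, M. Mahajan. The complexity of planarity testing. *Information and Computation*, 2004.
- [BGJPP] H. L. Bodlaender, C. Groenland, H. Jacob, M. Pilipczuk, M. Pilipczuk. On the complexity of problems on tree-structured graphs. IPEC 2022; arXiv:2206.11828.
- [BGNS] H. L. Bodlaender, C. Groenland, J. Nederlof, C. M. F. Swennenhuis. Parameterized problems complete for nondeterministic FPT time and logarithmic space. FOCS 2021; arXiv:2105.14882.
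- [BJKS] A. Babu, A. Jacob, H. Kumar, R. B. Sandeep. Eccentricity Shortest Path: the structural parameter landscape. arXiv:2610.20769.
- [BM] Bhyravarapu and Mohanapriya. IPEC 2026, as cited in [BJKS].
- [BS] H. L. Bodlaender, K. Szilágyi. XALP-completeness of parameterized problems on planar graphs. arXiv:2402.03087.
- [DL] F. F. Dragan, A. Leitert. On the minimum eccentricity shortest path problem. *Theoretical Computer Science*, 2017.
- [EGL] D. Eppstein, M. T. Goodrich, S. Liu. Bandwidth vs BFS width in matrix reordering, graph reconstruction, and graph drawing. arXiv:2505.10789.
- [Kor] T. Korhonen. A single-exponential time 2-approximation algorithm for treewidth. FOCS 2021.
- [KS] M. Kučera, O. Suchý. Minimum eccentricity shortest path problem with respect to structural parameters. *Algorithmica*, 2023.
- [Lam] M. Lampis. The primal pathwidth SETH. SODA 2025.
- [Lic] D. Lichtenstein. Planar formulae and their uses. *SIAM Journal on Computing*, 1982.
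- [MIT] MIT Hardness Group, J. Brunner, E. D. Demaine, F. Frei, T. Gomez, M. Hecher, J. Li, J. Lynch. ETH is dead, long live SH. arXiv:2611.02650.
- [Rei] O. Reingold. Undirected connectivity in log-space. *Journal of the ACM*, 2008.
- [Sch] P. Scheffler. *Die Baumweite von Graphen als ein Maß für die Kompliziertheit algorithmischer Probleme.* PhD thesis, 1989.
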